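\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=20mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\SSph}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Isoperimetry by cutting along spheres]
{A short proof of the Cartan--Hadamard isoperimetric inequality
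under controlled variation of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Wheeler's theorem that the sharp Euclidean
isoperimetric inequality holds, in every dimension, on Cartan--Hadamard
manifolds whose curvature is pinched about a slowly varying scale.
The main step is to cut a counterexample along finitely many spheres
until it lies in a ball of radius comparable to its volume radius.
No minimiser is constructed, and no regularity theory is needed.
The admissible pinching defect improves from superexponentially small
in the dimension $n$ to order $1/(n\log^2n)$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A Riemannian manifold $(M^n,g)$ is called Cartan--Hadamard if it is
complete and simply connected and $\sec_g\leq0$. According to the
Cartan--Hadamard conjecture, the perimeter and volume of a bounded set
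$E$ of finite perimeter in such a manifold obey
\begin{equation}
 \Per_g(E)^n\geq n^n\omega_n\Vol_g(E)^{n-1},
 \label{eq:CH}
\end{equation}
where $\omega_n$ is the volume of the Euclidean unit $n$-ball.

The classical cases are $n=2,3,4$, due to Weil \cite{Weil}, Kleiner
\cite{Kleiner} and Croke \cite{Croke}. Chen, Ghomi and Wang \cite{CGW}
recently treated $3\leq n\leq9$. Wheeler \cite{Wheeler} proved
\eqref{eq:CH} in all dimensions under a pinching condition in which the
scale of the curvature may change from point to point. Proofs of the
unrestricted conjecture have since appeared in preprints of OpenAI
\cite{OpenAI,OpenAIFillings} and, building on \cite{OpenAI}, of
Agnoletto, Da Silva, Nardulli and Resende \cite{ADNR}.

Our purpose is to give an elementary proof of Wheeler's theorem
\cite[Theorem~1.1]{Wheeler}, using none of the results just listed.
We obtain it in the following form.

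\begin{theorem}
\label{thm:main}
Let $n\geq2$, and put
\begin{equation}
 \varepsilon_n=\frac1{300\,n\log^2(2n)},\qquad c_n=40\log(2n).
 \label{eq:constants}
\end{equation}
On a manifold $(M^n,g)$ with $(\varepsilon_n,c_n)$-controlled variation
of curvature, \eqref{eq:CH} holds for all bounded sets $E$ of finite
perimeter.
\end{theorem}

The hypothesis is that of \cite[Definition~1.2]{Wheeler}, which we recall.

\begin{definition}
\label{def:controlled}
A smooth Cartan--Hadamard manifold $(M^n,g)$ has
\emph{$(\varepsilon_n,c_n)$-controlled variation of curvature} when, for
some $\eta\in[0,1)$ and some continuous $\kappa\colon M\to(0,\infty)$,
\begin{enumerate}
\item[(i)] the function $\ell=\kappa^{-1/2}$ has a finite Lipschitz
constant, which satisfies
\begin{equation}
 \sqrt{1-\eta}-c_n\Lip_g\ell\geq\sqrt{1-\varepsilon_n};
 \label{eq:variation}
\end{equation}
\item[(ii)] all sectional curvatures at each point $x\in M$ satisfy
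\begin{equation}
 -\kappa(x)\leq\sec_g\leq-(1-\eta)\kappa(x).
 \label{eq:pinching}
\end{equation}
\end{enumerate}
\end{definition}

Two remarks relate this statement to the refinements in \cite{Wheeler}.

\begin{remark}
\label{rem:constants}
The hypothesis becomes weaker when $\varepsilon_n$ increases or $c_n$
decreases. The explicit constants $\varepsilon_n'$, $c_n'$ of
\cite[Remark~1.5]{Wheeler} are defined through
$d_n=6\e n(n-1)^{n-1}\omega_n/\omega_{n-1}$, which is at least
$32(n-1)^{n-1}$ because $n\omega_n\geq2\omega_{n-1}$. They satisfy
\[
 c_n'=\frac{nd_n}{(n-1)^2}\geq32n>c_n,\qquad
 \varepsilon_n'\leq\frac{(n-1)^2}{2nd_n^2}
 \leq\frac1{2048\,n(n-1)^{2n-4}}<\varepsilon_n,
\]
the last step by $\log(2n)\leq2(n-1)^{n-2}$. So Theorem~\ref{thm:main}
contains the explicit version of Wheeler's theorem in every dimension.
\end{remark}

\begin{remark}
\label{rem:local}
As in \cite[Remark~1.6]{Wheeler}, it is enough to have (i) and (ii) on a
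closed geodesic ball $K$ containing $E$. To see this, replace the set
$C$ in Section~\ref{sec:proof} by $C\cap K$.
\end{remark}

Let us describe the argument. The \emph{volume radius} of a set $F$ is
\[
 a(F)=\bigl(\Vol_g(F)/\omega_n\bigr)^{1/n},
\]
and \eqref{eq:CH} for $F$ reads $\Per_g(F)\geq n\omega_na(F)^{n-1}$.
Suppose that the curvature is within $\varepsilon$ of $-1$ on a ball of
radius $R$ containing $F$, and that $a(F)\leq2$. Replacing $g$ by the
hyperbolic metric costs a relative error of order $\varepsilon R^2$,
whereas the hyperbolic isoperimetric inequality improves on the Euclidean
one by a relative amount of order $a(F)^2$. For small $\varepsilon$ this
rules out counterexamples with $R$ comparable to $a(F)$. This
observation is Wheeler's, as is the use of \eqref{eq:variation} to
obtain constant pinching at that scale. Sections~\ref{sec:comparison}
and~\ref{sec:proof} are shortened forms of these two steps.

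The main difficulty is to produce a counterexample with $R$ comparable
to $a(F)$. In \cite{Wheeler} it is a minimiser of the isoperimetric
quotient in a large ball. Bounding its diameter takes interior and
obstacle regularity \cite{GS}, a mean-curvature estimate on the contact
set, a topological proof that the boundary is connected, and the
monotonicity formula for varifolds. The proof of the general conjecture
in \cite{OpenAI} needs the same regularity theory, together with a sharp
Sobolev inequality on hypersurfaces and cutoffs around the singular set.

We use instead the concavity of $v^{1-1/n}$. Cutting a set in two
creates perimeter, but it also increases the total perimeter demanded by
the isoperimetric inequality. In any spherical shell of width
$5\log(2n)\,a(F)$ there is a sphere for which the second effect pays for
the first. A counterexample which is spread out can therefore be cut
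down to one lying in a smaller ball, and so a counterexample in a nearly
smallest ball has the required shape.

Cutting arguments are familiar in isoperimetry. Gromov \cite{Gromov} and
Wenger \cite{Wenger} prove filling inequalities, with non-sharp
constants, by reducing to cycles whose size is controlled by their
volume, and Nardulli \cite{Nardulli} cuts domains of small volume into
pieces of small diameter at an asymptotically negligible cost. The
differential inequality in Lemma~\ref{lem:cut} is modelled on the
reduction to bounded sets of Fusco, Maggi and Pratelli \cite{FMP}.
What we add is Proposition~\ref{prop:scale}, a reduction of this kind
which preserves the sharp constant, and the observation that it
replaces the whole variational part of \cite{Wheeler}.

Section~\ref{sec:prelim} lists the standard facts that we use.
The cutting argument occupies Section~\ref{sec:cuts} and the comparison
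with hyperbolic space Section~\ref{sec:comparison}. The two are combined
in Section~\ref{sec:proof}.

\section{Notation and standard estimates}
\label{sec:prelim}

From now on $(M^n,g)$ is a smooth Cartan--Hadamard manifold, $B_t(p)$ is
the open ball of radius $t$ about $p$, and $r=\dist(p,\cdot)$. We set
\begin{equation}
 A=10\log(2n),\qquad\text{so that}\qquad
 \varepsilon_n=\frac1{3nA^2},\quad c_n=4A.
 \label{eq:A}
\end{equation}

The letter $F$ denotes a bounded set of finite perimeter; see
\cite{Maggi} for background. Its perimeter is the total variation
$|D\chi_F|(M)$, or equivalently the area of its reduced boundary, a
rectifiable subset of $\overline F$. In particular,
$\Per_h(F)\leq\Per_g(F)$ for any smooth metric $h$ with $h\leq g$ on
$\overline F$. We use the classical isoperimetric theorem in $\R^n$ and
in the hyperbolic space $\HH^n$ of curvature $-1$: a bounded set there
has at least the perimeter of a geodesic ball of the same volume
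\cite[Chapter~VI]{Chavel}.

The function $m(t)=\Vol_g(F\cap B_t(p))$ is locally Lipschitz, and at
each $t>0$ where it is differentiable we have the slicing inequality
\begin{equation}
 \Per_g(F\cap B_t(p))+\Per_g(F\setminus B_t(p))\leq\Per_g(F)+2m'(t).
 \label{eq:slicing}
\end{equation}
Indeed, let $\phi$ equal one for $r\leq t$, vanish for $r\geq t+\delta$,
and be affine in $r$ in between. By the product rule, the total
variations of $\phi\chi_F$ and $(1-\phi)\chi_F$ add up to at most
$\Per_g(F)+2(m(t+\delta)-m(t))/\delta$. Now let $\delta\downarrow0$ and
use lower semicontinuity.

Finally, let $C$ be a compact convex set containing $p$ and $F$, and
suppose that $\sec_g\leq-1$ on $C$. Laplacian comparison gives
$\Delta r\geq n-1$ on $C\setminus\{p\}$. The smooth field
$\nabla\sqrt{r^2+\delta}$ thus has length at most one and, on $C$,
divergence at least $(n-1)r/\sqrt{r^2+\delta}$. Applying the divergence
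theorem on $F$ and letting $\delta\downarrow0$ gives Yau's linear
inequality \cite{Yau},
\begin{equation}
 \Per_g(F)\geq(n-1)\Vol_g(F).
 \label{eq:linear}
\end{equation}
If moreover $\sec_g\geq-b^2$ on $C$, then Rauch's theorem along the
segments issuing from $p$ shows that, in geodesic polar coordinates,
\begin{equation}
 h:=\dd r^2+\sinh^2r\,g_{\SSph^{n-1}}\leq g\leq
 \dd r^2+\frac{\sinh^2(br)}{b^2}\,g_{\SSph^{n-1}}
 \qquad\text{on }C.
 \label{eq:rauch}
\end{equation}
Here $h$ is a smooth metric on all of $M$, and $(M,h)$ is isometric
to $\HH^n$.

\section{Spherical cuts and the scale estimate}
\label{sec:cuts}

No pinching is assumed in this section. For $\theta\in(4/5,1)$ define
the deficit
\[
 \cD_\theta(F)=\Per_g(F)-\theta n\omega_na(F)^{n-1}.
\]
Every sufficiently wide shell contains a cut which does not increase
the total deficit.

\begin{lemma}
\label{lem:cut}
Let $\theta\in(4/5,1)$, $p\in M$ and $0<t_0<t_1$, and suppose that
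$t_1-t_0\geq Aa(F)/2$. Then there is $t\in(t_0,t_1)$ such that
\begin{equation}
 \cD_\theta(F\cap B_t(p))+\cD_\theta(F\setminus B_t(p))
 \leq\cD_\theta(F).
 \label{eq:cut}
\end{equation}
In particular, both pieces have finite perimeter.
\end{lemma}

\begin{proof}
Write $a=a(F)$. If $a=0$ all three terms vanish, so assume $a>0$ and put
\[
 s(t)=\frac{\Vol_g(F\cap B_t(p))}{\omega_na^n},\qquad
 \psi(s)=s^{1-1/n}+(1-s)^{1-1/n}-1.
\]
Note that $\psi(s)=\psi(1-s)$ and $\psi(s)\geq s^{1-1/n}-s\geq0$ on
$[0,1]$. By \eqref{eq:slicing}, for almost every $t$,
\[
 \cD_\theta(F\cap B_t(p))+\cD_\theta(F\setminus B_t(p))-\cD_\theta(F)
 \leq\omega_na^{n-1}\bigl(2as'(t)-\theta n\psi(s(t))\bigr).
\]
If the lemma fails, then $2as'>\theta n\psi(s)$ almost everywhere in
$(t_0,t_1)$. On this interval the Lipschitz function $s$ is then
strictly increasing, with values in $(0,1)$. Divide by $n\psi(s)$,
integrate, and substitute $s=u^n$ to get
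\[
 \theta(t_1-t_0)\leq2a\int_0^1\frac{\dd s}{n\psi(s)}
 \leq4a\int_0^{1/2}\frac{\dd s}{n(s^{1-1/n}-s)}
 =4a\int_0^{2^{-1/n}}\frac{\dd u}{1-u}\leq4a\log(2n).
\]
The last step uses $2^{-1/n}\leq1-1/(2n)$, which is Bernoulli's
inequality. Since $t_1-t_0\geq5a\log(2n)$, this contradicts
$\theta>4/5$.
\end{proof}

Repeated cutting confines a counterexample to the scale of its own volume.

\begin{proposition}
\label{prop:scale}
Suppose that a bounded set $E\subset M$ of finite perimeter violates
\eqref{eq:CH}. Then there are a point $p\in E$ and a set $F\subset E$ of
finite perimeter such that
\begin{equation}
 \Per_g(F)<n\omega_na(F)^{n-1},\qquad F\subset B_{Aa(F)}(p).
 \label{eq:scale}
\end{equation}
\end{proposition}

\begin{proof}
Fix $\theta\in(4/5,1)$ with $\cD_\theta(E)<0$, and call a
finite-perimeter set $F\subset E$ \emph{bad} if $\cD_\theta(F)<0$.
A bad set has positive volume and satisfies the first condition in
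\eqref{eq:scale}. Let $R_*$ be the infimum of the radii of balls which
are centred in $E$ and contain a bad set. It is finite because $E$ is bad.

It is also positive. In normal coordinates at $p$, the metric $g$
dominates the Euclidean metric $g_0$, since $\sec_g\leq0$. By compactness
of $\overline E$, there is $\rho>0$ such that the volume density in these
coordinates is at most $1/\theta$ on $B_\rho(p)$ for every $p\in E$.
No subset $F$ of such a ball is bad, because
\[
 \Per_g(F)\geq\Per_{g_0}(F)
 \geq n\omega_n^{1/n}\bigl(\theta\Vol_g(F)\bigr)^{1-1/n}
 \geq\theta n\omega_na(F)^{n-1}.
\]

Choose $R$ with $R<R_*<2R$, and a bad set $F\subset B_{2R}(p)$ with
$p\in E$. It remains to show that $2R\leq Aa(F)$. If not, then
$\delta=R-Aa(F)/2$ lies in $(0,R)$. Cover $E$ by finitely many balls
$B_\delta(p_1),\dots,B_\delta(p_N)$ with centres in $E$. Starting from
$F_0=F$, define
\[
 F_i=F_{i-1}\setminus B_{\rho_i}(p_i),\qquad i=1,\dots,N,
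\]
where $\rho_i\in(\delta,R)$ is given by Lemma~\ref{lem:cut} for the set
$F_{i-1}$ and the centre $p_i$. The lemma applies because
$a(F_{i-1})\leq a(F)$. The discarded piece $F_{i-1}\cap B_{\rho_i}(p_i)$
is not bad, since $\rho_i<R_*$, so \eqref{eq:cut} gives
$\cD_\theta(F_i)\leq\cD_\theta(F_{i-1})$. Hence $\cD_\theta(F_N)<0$.
But $F_N$ is empty, a contradiction.
\end{proof}

\section{Hyperbolic comparison at the volume scale}
\label{sec:comparison}

We next show that, for volume radius at most two, \eqref{eq:scale} is
incompatible with curvature close to $-1$.

\begin{proposition}
\label{prop:exclusion}
Let $F$ have volume radius $a\in(0,2]$, and let $C$ be a compact convex
set with $p\in C$ and $F\subset C\subset\overline B_{Aa}(p)$. If
\[
 -\frac1{1-\varepsilon_n}\leq\sec_g\leq-1\qquad\text{on }C,
\]
then $\Per_g(F)>n\omega_na^{n-1}$.
\end{proposition}

\begin{proof}
We apply \eqref{eq:rauch} with $b=(1-\varepsilon_n)^{-1/2}$. By
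\eqref{eq:A},
\[
 b^2-1=\frac1{3nA^2-1}\leq\frac1{3(n-1)A^2}.
\]
Euler's product for $\sinh$, together with
$(1+b^2x)/(1+x)\leq\e^{(b^2-1)x}$ for $x\geq0$, gives
\[
 \frac{\sinh(br)}{b\sinh r}
 =\prod_{k=1}^\infty\frac{1+b^2r^2/(\pi k)^2}{1+r^2/(\pi k)^2}
 \leq\e^{(b^2-1)r^2/6}.
\]
On $C$, the density of $\Vol_g$ with respect to $\Vol_h$ is at most the
$(n-1)$st power of this ratio, and $r\leq Aa$. Therefore
\begin{equation}
 \Vol_g(F)\leq\e^{a^2/18}\Vol_h(F).
 \label{eq:loss}
\end{equation}

Suppose that $\Per_g(F)\leq n\omega_na^{n-1}$. As $h\leq g$ on $C$, also
$\Per_h(F)\leq n\omega_na^{n-1}$, which is the perimeter of the
hyperbolic ball whose radius $\rho$ satisfies $\sinh\rho=a$. By the
isoperimetric theorem in $\HH^n$, that ball has volume at least
$\Vol_h(F)$:
\[
 \Vol_h(F)\leq n\omega_n\int_0^\rho\sinh^{n-1}r\dd r
 =n\omega_n\int_0^a\frac{t^{n-1}}{\sqrt{1+t^2}}\dd t.
\]
The inequality $(1+x)^{-1/2}\leq1-x/8$ holds at $x=0$ and $x=4$, and so
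on $[0,4]$ by convexity. Since $a\leq2$ and $n\geq2$, it follows that
\begin{equation}
 \Vol_h(F)\leq\omega_na^n\left(1-\frac{na^2}{8(n+2)}\right)
 \leq\e^{-a^2/16}\Vol_g(F).
 \label{eq:gain}
\end{equation}
As $a>0$, the estimates \eqref{eq:loss} and \eqref{eq:gain} contradict
each other.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

It remains to check that, after rescaling,
Proposition~\ref{prop:exclusion} applies to the set produced by
Proposition~\ref{prop:scale}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $E$ violates \eqref{eq:CH}. Take $F$ and $p$ from
Proposition~\ref{prop:scale}, and write $a=a(F)>0$ and
$C=\overline B_{Aa}(p)$. Replacing $(g,\ell)$ by
$(\lambda^2g,\lambda\ell)$, with $\lambda>0$ constant, preserves
\eqref{eq:variation}, \eqref{eq:pinching}, \eqref{eq:scale} and the set
$C$. We may thus normalise so that
\[
 \max_C\ell=\sqrt{1-\eta}.
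\]
The upper bound in \eqref{eq:pinching} now gives $\sec_g\leq-1$ on $C$.
By \eqref{eq:linear} and \eqref{eq:scale},
\[
 (n-1)\omega_na^n\leq\Per_g(F)<n\omega_na^{n-1}.
\]
Hence $a<n/(n-1)\leq2$, and $\diam C\leq4A=c_n$. By \eqref{eq:variation},
\[
 \min_C\ell\geq\sqrt{1-\eta}-c_n\Lip_g\ell\geq\sqrt{1-\varepsilon_n},
\]
so the lower bound in \eqref{eq:pinching} gives
$\sec_g\geq-1/(1-\varepsilon_n)$ on $C$.
Proposition~\ref{prop:exclusion} yields $\Per_g(F)>n\omega_na^{n-1}$,
contrary to \eqref{eq:scale}.
\end{proof}

\end{document}
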